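\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\del}{\partial}
\newcommand{\n}{\nabla}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Optimal stability of quermassintegral inequalities in $\bbH^{n+1}$]
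{A short proof of stability for the hyperbolic quermassintegral
inequalities, with the optimal exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Hausdorff distance from a horospherically
convex hypersurface of $\bbH^{n+1}$ to a geodesic sphere is bounded by a
power of the deficit in the inequality between the quermassintegrals
$W_{m+1}$ and $W_m$. The exponent is $2/(n+2)$ if $n\geq 3$, and any number
below $1/2$ if $n=2$. No curvature bound is required. For $n\leq 2m+2$ this
contains the estimate with exponent $1/(m+2)$ stated by Sahjwani and Scheuer.
For $n>2m+2$ that estimate is false: we show that no exponent above $2/(n+2)$
is possible, even for bounded curvature.
\end{abstract}

\maketitle

\section{Introduction}

Balls minimise surface area among the domains of a given volume in
$\bbR^{n+1}$, and they are the only minimisers. The stability problem asks
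for a bound on the distance from a domain to a ball in terms of its excess of
area. For convex domains and the Hausdorff distance, the bound of optimal
order was found by Fuglede \cite{Fuglede}. Volume and area are the first two
quermassintegrals of a convex body. The others obey similar inequalities, for
whose stability we refer to Groemer/Schneider \cite{GS}.

In hyperbolic space, Wang/Xia \cite[Thm.~1.1]{WX} showed that a smooth bounded
domain $\Om\subset\bbH^{n+1}$ which is $h$-convex, meaning that its principal
curvatures are at least $1$, satisfies
\begin{equation}\label{AF}
W_k(\Om)\geq f_k\circ f_l^{-1}(W_l(\Om)),\qquad 0\leq l<k\leq n.
\end{equation}
The quermassintegrals $W_k$ are defined in Section~\ref{sec:prelim}, and
$f_k(r)=W_k(B_r)$ is their value on a ball of radius $r$. We denote the
deficits by
\[
\ep_m(\Om)=W_{m+1}(\Om)-f_{m+1}\circ f_m^{-1}(W_m(\Om)),
\qquad 0\leq m\leq n-1.
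\]
The main theorem of Sahjwani/Scheuer \cite[Thm.~1.1]{SS} asserts that for
$n\geq2$ and $1\leq m\leq n-1$ some geodesic sphere $S$ satisfies
\begin{equation}\label{SS}
\dist(\del\Om,S)\leq
C\Big(n,\rho_-(\Om),\max_{\del\Om}\frac{E_m}{E_{m-1}}\Big)\,
\ep_m(\Om)^{\frac1{m+2}}.
\end{equation}
Here $\dist$ is the Hausdorff distance, $\rho_-$ is the inradius, and $E_k$ is
the normalised $k$-th mean curvature. Recently Zhang \cite{Zhang} obtained an
estimate without a curvature bound, but with the smaller exponent $1/(2n+2)$.
For nearly spherical domains see Zhou/Zhou \cite{ZZ}.

The estimate \eqref{SS} cannot be proved in the whole stated range, because it
is false for $n>2m+2$. The following theorem contains it in every other case,
and replaces it where it fails.

\begin{thm}\label{thm:main}
Let $n\geq2$ and $1\leq m\leq n-1$, and suppose that
\[
0<\al\leq\frac2{n+2},\qquad \al<\frac12 .
\]
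Then for every $h$-convex domain $\Om\subset\bbH^{n+1}$ there is a geodesic
sphere $S$ with
\[
\dist(\del\Om,S)\leq C\,\ep_m(\Om)^{\al},
\]
where $C$ depends only on $n$, $\al$ and positive lower and upper bounds for
$\rho_-(\Om)$.
\end{thm}

\begin{rem}
\begin{enumerate}[(i)]
\item If $n\leq 2m+2$, the choice $\al=1/(m+2)$ gives \eqref{SS}, with a
constant independent of the curvature.
\item The second result of \cite{SS}, Theorem~1.3 there, claims the exponent
$1/3$ for all $m$, with $\max E_1$ in place of $\max E_m/E_{m-1}$. For
$n\leq4$ it follows by taking $\al=1/3$.
\end{enumerate}
\end{rem}

Larger exponents than $2/(n+2)$ are excluded by a sphere with one small bump.

\begin{thm}\label{thm:sharp}
Let $n\geq2$, $1\leq m\leq n-1$, $1\leq l\leq n$ and $R>0$. There are
constants $c,C,\Lambda>0$ and, for all small $s>0$, $h$-convex domains $\Om_s$
with principal curvatures in $(1,C]$, such that
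\[
\rho_-(\Om_s)=R,\qquad \max_{\del\Om_s}\frac{E_l}{E_{l-1}}=\Lambda,\qquad
\ep_m(\Om_s)\leq Cs^{n+2},
\]
while $\dist(\del\Om_s,S)\geq cs^2$ for every geodesic sphere $S$.
\end{thm}

Thus \eqref{SS} holds if and only if $n\leq2m+2$, and \cite[Thm.~1.3]{SS}
holds if and only if $n\leq4$. Both fail for $n=5$, $m=1$. The step of
\cite{SS} that breaks down is the passage from $W^{2,2}$-closeness to
Hausdorff closeness at the same rate: $W^{2,2}(\bbS^n)$ embeds into
$C^0(\bbS^n)$ only for $n\leq3$.

The proof of Theorem~\ref{thm:main} has two parts. First, $\ep_m$ controls the
isoperimetric deficit $\ep_0$. This fact, and the idea of deriving it from the
inequalities of Andrews/Chen/Wei \cite{ACW}, are due to Zhang \cite{Zhang};
we obtain it with an explicit constant by comparing two binomial sums. Second,
$\ep_0$ controls the Hausdorff distance. At this point Zhang quotes the
quantitative isoperimetric inequality of B\"ogelein/Duzaar/Scheven \cite{BDS}.
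We argue directly, by Fuglede's method \cite{Fuglede} of expanding the area
and interpolating; a hyperbolic version of the expansion also appears in
\cite{BDS}. The computation becomes very short if the unknown is the volume
per solid angle and the origin is a median of the domain, because the unknown
is then exactly orthogonal to the spherical harmonics of degrees $0$ and $1$.

In contrast to \cite{SS}, we need no curvature estimates along a flow and no
theorem on nearly umbilical hypersurfaces. In fact no stability result is
quoted at all. The inequalities of \cite{ACW}, which have no remainder term,
take the place of the flow convergence theorem of \cite{HLW} used in
\cite{SS}.

Section~\ref{sec:prelim} fixes the notation and states the results we quote.
Section~\ref{sec:estimates} contains the estimates for $\ep_0$, and both
theorems are proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

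We write $\rd$ for the distance in $\bbH^{n+1}$. In polar coordinates
$(r,\theta)$ around an origin $o$, with
$\theta\in\bbS^n\subset T_o\bbH^{n+1}$, the metric is
$dr^2+\la^2(r)g_{\bbS^n}$, where $\la=\sinh$. The boundary of a smooth bounded
convex domain $\Om\ni o$ is the graph of a smooth function $r=r(\theta)$.
Denoting by $\n$ the gradient on $\bbS^n$, put
\[
V(r)=\int_0^r\la^n(t)\,dt,\qquad w=\sqrt{1+\la^{-2}(r)\abs{\n r}^2}.
\]
Then
\begin{equation}\label{graph}
\abs{\Om}=\int_{\bbS^n}V(r),\qquad
\abs{\del\Om}=\int_{\bbS^n}\la^n(r)\,w,\qquad
\ip{\del_r}{\nu}=\frac1w,
\end{equation}
where $\nu$ is the outward unit normal. By the law of sines, the support
function $u=\la(r)/w$ is the hyperbolic sine of the distance from $o$ to the
totally geodesic hyperplane tangent to $\del\Om$ at the point considered.

We call $o$ a \emph{median} of a convex body $K$ (a compact convex set with
interior points) if
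\begin{equation}\label{median}
\int_K\theta(x)\,dx=0 .
\end{equation}

\begin{lemma}\label{lem:median}
Every convex body has a median, and all its medians are interior points. The
only median of a ball is its centre.
\end{lemma}

\begin{proof}
The function $p\mapsto\int_K\rd(p,x)\,dx$ is continuous and proper, so it has
a minimum point $o$. By dominated convergence its gradient there is
$-\int_K\theta$, which gives \eqref{median}. If $o$ is not an interior point,
then $K$ lies on one side of a hyperplane through $o$, and \eqref{median}
fails. Finally, let $o$ be an interior point of a ball whose centre $p\neq o$
lies in direction $e$. If $\ip{\theta}{e}>0$, then $(t,\theta)$ is closer to
$p$ than $(t,-\theta)$ for every $t>0$, so $r(\theta)>r(-\theta)$. Hence
$\int_K\ip{\theta}{e}=\int_{\bbS^n}V(r)\ip{\theta}{e}>0$.
\end{proof}

\begin{defn}
A smooth bounded domain $\Om\subset\bbH^{n+1}$ is \emph{$h$-convex} if the
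principal curvatures $\ka_i$ of $\del\Om$ are at least $1$, and
\emph{strictly $h$-convex} if they exceed $1$.
\end{defn}

An $h$-convex domain is convex, and it is enclosed by a tangent horosphere at
each of its boundary points. By Borisenko/Miquel \cite[Thm.~1]{BM} it lies in
a ball of radius $\rho_-(\Om)+\log2$, so that
\begin{equation}\label{diam}
\diam\Om\leq2\rho_-(\Om)+2\log2 .
\end{equation}

\begin{lemma}\label{lem:approx}
Every $h$-convex domain is a smooth limit of strictly $h$-convex domains.
\end{lemma}

\begin{proof}
Place $\Om$ in the Poincar\'e unit ball, and let $\hat\ka_i$ and $\hat\nu$ be
the Euclidean principal curvatures and normal at $x\in\del\Om$. For
$0<t\leq1$, the hyperbolic principal curvatures of $t\Om$ at $tx$ are
\[
\ka_i(t)=\tfrac12\big(t^{-1}-t\abs{x}^2\big)\hat\ka_i+t\,x\cdot\hat\nu .
\]
From $\ka_i(1)\geq1$ we get $\hat\ka_i\geq2/(1+\abs x)>1$. Therefore
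$\ka_i'(t)\leq-\frac12(1+\abs x^2)+\abs x<0$, and $t\Om$ is strictly
$h$-convex for $t<1$.
\end{proof}

Let $E_k$ be the $k$-th elementary symmetric polynomial of the $\ka_i$,
divided by $\binom nk$. The quermassintegrals are given by
$W_0(\Om)=\abs\Om$, $W_1(\Om)=\abs{\del\Om}/n$ and
\[
(n-k)W_{k+1}(\Om)=\int_{\del\Om}E_k-kW_{k-1}(\Om),\qquad 1\leq k\leq n-1 .
\]
This is the normalisation of \cite{ACW,HLW}. In \cite{SS,WX} the $k$-th
quermassintegral is $\frac{n+1-k}{n+1}W_k$, which only changes $\ep_m$ by a
constant factor. Under a variation with normal speed $\eta$,
\begin{equation}\label{var}
\frac{d}{dt}W_k(\Om_t)=\int_{\del\Om_t}\eta E_k,
\end{equation}
see \cite[Prop.~3.1]{WX}. In particular
$f_k'(r)=\abs{\bbS^n}\la^n(r)\coth^kr$.

The modified quermassintegrals $\widetilde W_k$ of \cite{ACW} are determined
by
\begin{equation}\label{modified}
W_k=\sum_{i=0}^k\binom ki\widetilde W_i,\qquad 0\leq k\leq n.
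\end{equation}
The functions $\tilde f_k(r)=\widetilde W_k(B_r)$ are strictly increasing,
since their derivatives are $\abs{\bbS^n}\la^n(r)(\coth r-1)^k$. Besides
\eqref{AF} and \eqref{diam}, we use the following two geometric inequalities.

\begin{thm}[Andrews/Chen/Wei \cite{ACW}, see also {\cite[Thm.~C]{HLW}}]
\label{thm:ACW}
If $\Om$ is strictly $h$-convex and $0\leq l<k\leq n$, then
$\widetilde W_k(\Om)\geq\tilde f_k\circ\tilde f_l^{-1}(\widetilde W_l(\Om))$.
\end{thm}

\begin{thm}[Schmidt \cite{Schmidt}]\label{thm:Schmidt}
The surface area of a convex body in $\bbH^{n+1}$ is at least that of a ball
of the same volume, with equality only for balls.
\end{thm}

\section{Estimates for the isoperimetric deficit}\label{sec:estimates}

In this section $\Om$ is $h$-convex and $R$ is defined by
$\abs{B_R}=\abs\Om$, so that
\[
n\ep_0(\Om)=\abs{\del\Om}-\abs{\del B_R}.
\]
We begin with an explicit form of Zhang's comparison of the deficits.

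\begin{lemma}\label{lem:reduction}
For $1\leq m\leq n-1$ we have $\ep_0(\Om)\leq m\coth(R)\,\ep_m(\Om)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:approx} we may assume that $\Om$ is strictly $h$-convex.
Define $\rho$ by $f_m(\rho)=W_m(\Om)$ and put
$a_i=\widetilde W_i(\Om)-\tilde f_i(\rho)$. By \eqref{AF} we have $R\leq\rho$
and $W_1(\Om)\leq f_1(\rho)$. As $f_1'(r)=\coth(r)f_0'(r)$, this gives
\[
\ep_0\leq f_1(\rho)-f_1(R)\leq\coth(R)\big(f_0(\rho)-f_0(R)\big)
=-a_0\coth R .
\]
It remains to show $-a_0\leq m\ep_m$, and we may suppose $a_0<0$. By
\eqref{modified},
\[
\sum_{i=0}^m\binom mi a_i=0,\qquad
\sum_{i=0}^{m+1}\binom{m+1}{i}a_i=\ep_m .
\]
The first identity shows that there is a least index $j\in\{1,\dots,m\}$ with
$a_j\geq0$. By Theorem~\ref{thm:ACW}, $a_i\geq0$ for all $i\geq j$. For
$i\leq m$ we have $\binom{m+1}i=c_i\binom mi$, where $c_i=\frac{m+1}{m+1-i}$
increases with $i$. Subtracting $c_j$ times the first identity from the
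second, we find
\[
\ep_m=a_{m+1}+\sum_{i=0}^m\binom mi(c_i-c_j)a_i .
\]
Every term on the right is nonnegative. The one with $i=0$ is at least
$(c_0-c_1)a_0=-a_0/m$.
\end{proof}

Now fix $0<a<b$ and assume
\begin{equation}\label{class}
\rho_-(\Om)\geq a,\qquad\diam\Om\leq b .
\end{equation}
Take a median of $\overline\Om$ as the origin, write $\del\Om$ as the graph of
$r$, and set
\[
\de=\max_{\bbS^n}\abs{r-R}.
\]
Then $a\leq R\leq b$ and $\dist(\del\Om,\del B_R(o))\leq\de\leq b$.

\begin{lemma}\label{lem:local}
There are $\de_0,C>0$, depending only on $n,a,b$, such that $\de\leq\de_0$
implies
\[
\max_{\bbS^n}\abs{\n r}^2\leq C\de\qquad\text{and}\qquad
\|r-R\|_{W^{1,2}(\bbS^n)}^2\leq C\ep_0(\Om).
\]
\end{lemma}

\begin{proof}
Let $\de\leq a/2$ and put $\la_\pm=\la(R\pm\de)$ and $q=\la_+/\la_-$. Then
$q\leq1+C\de$, and we choose $\de_0\leq a/2$ so small that $q^{n+3}\leq2$.
By convexity no tangent hyperplane of $\del\Om$ enters $B_{R-\de}(o)$. Hence
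$u\geq\la_-$ and $w=\la(r)/u\leq q$. The first estimate follows, because
$\abs{\n r}^2=\la^2(r)(w^2-1)$.

For the second one consider
\[
v=V(r)-V(R).
\]
The choices of $R$ and $o$ say precisely that $\int_{\bbS^n}v=0$ and
$\int_{\bbS^n}v\,\theta=0$. So $v$ is orthogonal to the spherical harmonics of
degrees $0$ and $1$. The next eigenvalue of the Laplacian is $2(n+1)$, whence
\begin{equation}\label{poincare}
\int_{\bbS^n}\abs{\n v}^2\geq2(n+1)\int_{\bbS^n}v^2 .
\end{equation}
From $\n v=\la^n(r)\n r$ we get
\[
\la^n(r)(w-1)=\frac{\abs{\n v}^2}{(w+1)\la^{n+2}(r)}
\geq\frac{\abs{\n v}^2}{2q\la_+^{n+2}} .
\]
As a function of $V$, the quantity $\la^n$ has first derivative $n\coth r$ and
second derivative $-n\la^{-n-2}$. By Taylor's theorem,
\[
\la^n(r)-\la^n(R)\geq n\coth(R)\,v-\frac{n\,v^2}{2\la_-^{n+2}} .
\]
We add these two inequalities and integrate. Using \eqref{graph},
$q^{n+3}\leq2$ and \eqref{poincare}, we obtain
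\[
2q\la_+^{n+2}\,n\ep_0\geq\int_{\bbS^n}\big(\abs{\n v}^2-nq^{n+3}v^2\big)
\geq\frac1{n+1}\int_{\bbS^n}\abs{\n v}^2 .
\]
By \eqref{poincare} again, $\|v\|_{W^{1,2}}^2\leq C\ep_0$. Since
$V'\geq\la^n(a/2)$ on $[R-\de,R+\de]$, the same bound holds for $r-R$.
\end{proof}

\begin{lemma}\label{lem:compact}
There is $c=c(n,a,b)>0$ such that $\de>\de_0$ implies $\ep_0(\Om)\geq c$.
\end{lemma}

\begin{proof}
Otherwise there are domains $\Om_j$ satisfying \eqref{class}, with
$\de_j>\de_0$ and $\ep_0(\Om_j)\to0$. After applying isometries, their chosen
medians are the same point $o$. By Blaschke's selection theorem in the Klein
model, a subsequence of the $\overline{\Om}_j$ converges in the Hausdorff
distance to a convex body $K$, which contains a ball of radius $a$. Volume,
surface area and the integral in \eqref{median} are continuous under such
convergence. By Theorem~\ref{thm:Schmidt}, $K$ is a ball of radius $\lim R_j$,
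and by Lemma~\ref{lem:median} its centre is $o$. The radial functions of the
convex sets $\Om_j$ therefore converge uniformly to $\lim R_j$. This
contradicts $\de_j>\de_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and Theorem \ref{thm:sharp}}
\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{diam}, the bounds on the inradius give \eqref{class}. In view of
Lemma~\ref{lem:reduction} it suffices to prove $\de\leq C\ep_0^\al$ with
$C=C(n,\al,a,b)$. If $\de>\de_0$, this follows from Lemma~\ref{lem:compact}
and $\de\leq b$.

Let $0<\de\leq\de_0$. By the gradient bound of Lemma~\ref{lem:local}, we have
$\abs{r-R}\geq\de/2$ on a spherical cap of radius $c\sqrt\de$ around a maximum
point of $\abs{r-R}$. Define $p\in(0,\infty)$ by $2+n/p=1/\al$, which is
possible because $\al<1/2$. The condition $\al\leq2/(n+2)$ reads
$1/p\geq1/2-1/n$. So the Sobolev and H\"older inequalities on $\bbS^n$,
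followed by Lemma~\ref{lem:local}, give
\[
\de^{1/\al}=\de^{2+n/p}\leq C\Big(\int_{\bbS^n}\abs{r-R}^p\Big)^{2/p}
\leq C\|r-R\|_{W^{1,2}(\bbS^n)}^2\leq C\ep_0 .\qedhere
\]
\end{proof}

\begin{rem}
The dimension affects the exponent only in this last step. For small deficit,
Section~\ref{sec:estimates} gives
$\|r-R\|_{W^{1,2}(\bbS^n)}\leq C\ep_m^{1/2}$ for all $n\geq2$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Fix $e\in\bbS^n$ and a smooth function $\chi\geq0$ on $\bbR$ with $\chi(0)=1$,
$\chi'(0)=-1$ and $\chi=0$ on $[1,\infty)$. For $0<s\leq1/2$ and
$0\leq\tau\leq1$, let $\Om_{s,\tau}$ be the domain with radial function
\[
r(\theta)=R+\tau s^2\chi\big(s^{-2}\abs{\theta-e}^2\big).
\]
The constants below are independent of $s$ and $\tau$.

\emph{Curvature.} We have $\|r-R\|_{C^2}\leq C\tau$. The Weingarten operator
of a radial graph depends smoothly on $(r,\n r,\n^2r)$, so
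\begin{equation}\label{curv}
\abs{\ka_i-\coth R}\leq C\tau .
\end{equation}
As $\coth R>1$, we can fix $\tau_0>0$ such that $1<\ka_i\leq C$ whenever
$\tau\leq\tau_0$. At $\theta=e$ we have $\n r=0$ and
$\n^2r=-2\tau g_{\bbS^n}$, so all principal curvatures there equal
\[
\coth(R+\tau s^2)+2\tau\la^{-2}(R+\tau s^2).
\]
Put $\Lambda=\coth R+\tau_0\la^{-2}(R)$. For small $s$, the maximum of
$E_l/E_{l-1}$ is below $\Lambda$ when $\tau=0$ and above $\Lambda$ when
$\tau=\tau_0$. It therefore equals $\Lambda$ for some $\tau_s\in(0,\tau_0)$.
Since $E_l/E_{l-1}\leq\max_i\ka_i$, \eqref{curv} shows that $\tau_s\geq c>0$.
We set $\Om_s=\Om_{s,\tau_s}$.

\emph{Inradius.} Clearly $B_R(o)\subset\Om_s$. For a unit vector $e'\perp e$,
the domain $\Om_s$ is enclosed by its tangent horospheres at $(R,\pm e')$.
Thus $\beta_\pm\leq R$ on $\Om_s$, where $\beta_\pm$ are the Busemann
functions of the two ends of the geodesic through these points, normalised by
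$\beta_\pm(o)=0$. If $B_\rho(p)\subset\Om_s$, then $\beta_\pm(p)+\rho\leq R$.
The triangle inequality gives $\beta_++\beta_-\geq0$, so $\rho\leq R$.

\emph{Deficit.} The domains $\Om_{s,\tau}$ increase with $\tau$, and
$0<E_k\leq C$ on their boundaries for $\tau\leq\tau_0$. Integrating
\eqref{var} in $\tau$, we get $W_m(\Om_s)\geq f_m(R)$ and hence
\[
\ep_m(\Om_s)\leq W_{m+1}(\Om_s)-f_{m+1}(R)
\leq C\abs{\Om_s\setminus B_R(o)}\leq Cs^{n+2}.
\]

\emph{Distance to spheres.} Let $S=\del B_\rho(p)$ and
$D=\dist(\del\Om_s,S)$. We may assume $D\leq1$, so that $\rho\leq C$. Every
$x\in\del\Om_s$ satisfies $\abs{\rd(p,x)-\rho}\leq D$. Write $p=(t,\xi)$ in
polar coordinates, and choose $\theta\in\bbS^n$ at angle at most $\pi/4$ from
$\xi$ and at least $\pi/4$ from both $e$ and $-e$. The points
$x_\pm=(R,\pm\theta)$ lie on $\del\Om_s$, and the law of cosines gives
\[
2\sinh(t)\sinh(R)\ip{\theta}{\xi}
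=\cosh\rd(p,x_-)-\cosh\rd(p,x_+)\leq CD .
\]
Hence $t\leq CD$. Since $\abs{r-\rho}\leq t+D$ on $\bbS^n$, we conclude that
\[
cs^2\leq\tau_ss^2=r(e)-r(-e)\leq2(t+D)\leq CD .\qedhere
\]
\end{proof}

\end{document}
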